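# Equations over groups whose five-generator subgroups are free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is every equation over a torsion-free group solvable in some larger group? Levin's conjecture says that it is, and this is known for left-orderable groups. We do not prove the conjecture in full. We prove it, for all equations, over every group whose five-generator subgroups are free. This class includes random groups of small positive density, which have no nontrivial left-orderable quotients. The result follows from a Freiheitssatz for one-relator products of arbitrary groups.

## 0. Introduction

The equation $t^{-1}at=b$ has no solution in any overgroup if $a$ and $b$ have different orders. Levin's conjecture [Le62] says that torsion is the only obstacle:

> *if $A$ is torsion-free and $w\in A*\langle t\rangle$ is not conjugate to an element of $A$, then the equation $w(t)=1$ is solvable in a group containing $A$.*

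The corresponding conjecture for two factors would extend Magnus's Freiheitssatz:

> *if $A$ and $B$ are torsion-free and $w\in A*B$ is not conjugate to an element of $A\cup B$, then $A$ and $B$ embed into $(A*B)/\langle\langle w\rangle\rangle$.* $\qquad(*)$

It is even unknown whether this quotient is always nontrivial (see [Ch23, Conjecture 1.2]).

Some of the known results restrict the equation. Levin's conjecture holds

- for equations with exponent sum $\pm1$, by Klyachko's car-crash lemma [K93];
- for equations of length at most seven [IK00], [BE18];
- for equations with any nonzero exponent sum, even over groups with torsion, by the recent preprint [OAI26].

Other results allow every equation and restrict the groups. Statement $(*)$ holds

- for locally indicable groups, by Brodskii [B84], Howie [How81] and Short;
- more generally, for left-orderable groups, by Chen and Lodha [CL25], who used this to solve the Wiegold problem.

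As far as we know, every earlier result of the second kind needs an order on the whole group generated by the coefficients. Our condition concerns only five elements at a time. A group is called *$5$-free* if any five of its elements generate a free subgroup.

**Theorem 1.** *If $A$ and $B$ are $5$-free and $w\in A*B$ is not conjugate to an element of $A\cup B$, then $A$ and $B$ embed into $(A*B)/\langle\langle w\rangle\rangle$.*

**Corollary 1.** *Levin's conjecture holds for $5$-free groups, also for equations with several unknowns. A free product of two nontrivial $5$-free groups is never the normal closure of one element.*

Such groups need not be orderable in any sense that helps. In Gromov's density model with $m\ge6$ generators and density $0<d<1/(120m^2\ln 2m)$, a random group has the following two properties with overwhelming probability:

- its subgroups with fewer than $m$ generators are free ([Ts22], extending [AO96]);
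- it has no nontrivial left-orderable quotient [Or17].

Thus Levin's conjecture holds for these random groups, although [CL25] does not apply to them.

Theorem 1 is a special case of a statement about arbitrary groups.

**Main theorem** (a simplified form). *Let $A$ and $B$ be any groups, and let $w\in A*B$ be not conjugate to an element of $A\cup B$. If one of the factors does not embed into $(A*B)/\langle\langle w\rangle\rangle$, then $w$ lies in a non-free subgroup of $A*B$ generated by at most six elements.*

One step of the proof loosely echoes the idea of *clusters* of Bereznyuk and Klyachko [BK22]. They merge nearby collisions of cars on a Howie diagram, apply an Euler characteristic count to the merged objects, and find many independent collisions by choosing the earliest ones. We merge cells instead. Two adjacent cells go into one cluster when their overlap comes from a suitable subgroup $P$. The cars follow timetables with values in an ordered group, and the latest events of different timetables force every cluster to have a long boundary. We borrow the language of clusters and cars from [BK22] but do not use its lemmas.

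Several other ingredients have known sources.

- Merging faces is standard in graphical and cubical small cancellation theory [Gr15], [W21].
- Looking at an extreme cell goes back to Magnus and Howie.
- The subgroup generated by the overlaps in a diagram is essentially the one-relator pushout of Louder and Wilton [LW22].
- Minimising the graph of a subgroup is the method of Arzhantseva and Olshanskii [AO96].
- Lemma 3 is a discrete form of Gaboriau's inequality for independent generators [Ga97].

Section 1 derives Theorem 1 from the main theorem. Sections 2 and 3 deal with diagrams and motions, and Section 4 contains the cluster lemma. The main theorem is stated in full and proved in Section 5.

### Notation

Throughout, $G=A*B$. The normal closure of $w$ in a subgroup $P$ is $\langle\langle w\rangle\rangle_P$. The rank $\operatorname{rk}P$ is the least number of generators of $P$.

The Bass–Serre tree of $G$ is denoted by $T$. Its edges are the elements $g\in G$, and the edge $g$ joins the vertices $gA$ and $gB$. So $G$ acts freely on the edges. An element $c$ is *hyperbolic* if it is not conjugate to an element of $A\cup B$. It then translates a line in $T$, its *axis*, by a distance $|c|$ equal to the length of its cyclically reduced form. For other elements, $|c|=0$.

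Let $w$ be hyperbolic with axis $L$. We say that $w$ *fills* a subgroup $P$ if $w\in P$ and $T_P:=PL$ is connected. Then $T_P$ is a $P$-invariant subtree, so it contains the axes of all hyperbolic elements of $P$. The *volume* $\operatorname{vol}P$ is the number of $P$-orbits of edges of $T_P$. Each such orbit meets $L$, so
$$1\le\operatorname{vol}P\le\operatorname{vol}Q\le|w|\qquad\text{whenever $w$ fills both $P$ and $Q\subseteq P$.}$$

## 1. Equations over 5-free groups

**Proof of Theorem 1** (modulo the main theorem). Let $P\ni w$ have rank at most six. By the Kurosh theorem, $P$ is a free product of a free group and conjugates of subgroups of $A$ and $B$. None of these conjugates is the whole of $P$, because $w$ is hyperbolic. By Grushko's theorem, each of them has rank at most five and is therefore free. So $P$ is free, and the main theorem applies. ∎

**Proof of Corollary 1.** Let $B$ be the free group on the unknowns. If $w$ is conjugate into $B$, set all unknowns equal to $1$. Otherwise Theorem 1 gives a solution in $(A*B)/\langle\langle w\rangle\rangle$.

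For the second assertion, one of the factors always embeds into the quotient. This is Theorem 1 if $w$ is hyperbolic, and is obvious if it is not. ∎

## 2. Howie diagrams

A *spherical diagram* over $A*B$ is a finite connected graph on the oriented sphere with the following data. Each edge joins an $A$-vertex to a $B$-vertex. The corners at $A$-vertices are labelled by elements of $A$, and those at $B$-vertices by elements of $B$.

The label of a vertex is the clockwise product of the labels of its corners, and the label of a face is the counterclockwise product. A vertex with label $1$ is called *interior*. In any spherical diagram, the label of each face or vertex is a product of conjugates of the other labels or their inverses, each used once [How83].

Suppose that a face is labelled by a cyclically reduced conjugate of a hyperbolic element $c$. Then its sides can be matched with consecutive edges $g_0,\dots,g_{|c|-1}$ of the axis of $c$, where $g_{|c|}=cg_0$. Under this matching, the corner labels between the sides $g_i$ and $g_j$ multiply to $g_i^{-1}g_j$.

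Let $w$ fill $P$. A *piece* is a segment of positive length in $T_P\cap gT_P$, where $g\in G\setminus P$. A normal subgroup $N$ of $P$ *satisfies $C(6)$* if every $c\in N\setminus\{1\}$ is hyperbolic and no segment $[x,cx]$ of its axis is a concatenation of five or fewer pieces.

**Lemma 1.** *If $N$ satisfies $C(6)$ and $\overline N$ is its normal closure in $G$, then*
$$\overline N\cap A=\overline N\cap B=\{1\}\qquad\text{and}\qquad\overline N\cap P=N.$$

**Proof.** Call an element of $\overline N$ *bad* if it lies in $(A\cup B)\setminus\{1\}$ or in $P\setminus N$. Suppose that bad elements exist. Let $n\ge1$ be minimal such that some bad element is a product of $n$ conjugates of elements of $N$.

By the van Kampen lemma for Howie diagrams [How83], there is a spherical diagram with $n$ *ordinary* faces, labelled by cyclically reduced conjugates of elements of $N\setminus\{1\}$, and one *exception*. The exception is

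- either a vertex with a nontrivial label,
- or an extra face labelled by a cyclically reduced conjugate of a hyperbolic element of $P\setminus N$.

All other vertices are interior, and the label of the exception is conjugate to a bad element. (If the usual construction gives a disconnected graph, take an innermost component. By the minimality of $n$, the label of its outer vertex is nontrivial.)

Match the sides of each face with edges of $T_P$ as above. We claim that *the two sides of any edge of the diagram are matched with different $P$-orbits*. Suppose that this fails for some edge.

*Case 1: the two sides belong to different faces.* Let $c,c'\in P$ be the elements corresponding to these faces. After conjugating $c'$ in $P$, both sides are matched with the same edge $g$. Erasing the edge of the diagram gives one face with label $g^{-1}cc'g$. If both faces were ordinary, then $cc'\in N$. If one of them was exceptional, then $cc'\in P\setminus N$. In either case we get a bad element that is a product of fewer than $n$ conjugates of elements of $N$.

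*Case 2: the two sides belong to one face $f$*, corresponding to $c\in P$. The sides are matched with $g_0$ and $g_j=p_1g_0$, where $0<j<|c|$ and $p_1\in P$. Put $p_2=p_1^{-1}c$; then $p_1\ne1\ne p_2$.

The edge is a bridge. Erasing it splits the diagram into two diagrams, and splits $f$ into faces with labels conjugate to $p_1$ and $p_2$. Let $n_i$ be the number of ordinary faces other than $f$ in the $i$th diagram.

If $f$ is exceptional, then each $p_i$ is a product of $n_i$ conjugates of elements of $N$, and $n_1+n_2=n$. Since $p_i\ne1$, we have $0<n_i<n$. So neither $p_i$ is bad, and $c=p_1p_2\in N$, a contradiction.

If $f$ is ordinary, suppose that the exception lies in the second diagram; the other case is symmetric. Then $p_1$ is a product of $n_1$ conjugates of elements of $N$, where $0<n_1<n$. Hence $p_1\in N$, and so $p_2\in N$. The second diagram now expresses a bad element as a product of $n-n_1<n$ conjugates. This proves the claim.

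Consider a chain of edges passing through interior vertices of degree two. The two corner labels at such a vertex are mutually inverse. Hence the two sides of the chain are matched with segments of $T_P$ that differ by an element $g\in G$. By the claim, $g\notin P$, so these segments are pieces.

All corner labels are nontrivial, so there are no interior vertices of degree one. The graph is not a circle of interior vertices, since an ordinary face would then be bounded by a single piece.

Now suppress all interior vertices of degree two. The remaining interior vertices have degree at least three, and ordinary faces have at least six sides. In Euler's formula
$$\sum_f(6-\deg f)+\sum_v(6-2\deg v)=12,$$
only the exception can give a positive term, and that term is at most $5$. This contradiction completes the proof. ∎

## 3. Motions

In this section we work with ordinary van Kampen diagrams over a one-relator complex. Let $\Gamma$ be a finite connected graph, and let $w$ be a cyclically reduced loop in $\Gamma$ that is not a proper power. Attach a $2$-cell along $w$ to obtain a complex $X$, and put $M=\pi_1X$. We need two classical facts.

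- The group $M$ is locally indicable [B84], [How82], and hence left-orderable [BH72].
- No proper nonempty closed subpath of $w$ is trivial in $M$ [We72]. So the boundary of each $2$-cell of the universal cover $\widetilde X$ is an embedded circle.

Let $D$ be a diagram over $X$ that is homeomorphic to a disc. The sides of each face are numbered by the positions in $w$. The diagram is *reduced* if the two sides of an interior edge always have different numbers. A diagram of minimal area is reduced.

Lift $D$ to $\widetilde X$ and fix a $2$-cell $\sigma$ of $\widetilde X$. Each face $f$ is mapped onto a cell $x_f\sigma$, where $x_f\in M$.

**Lemma 2.** *Suppose that $D$ is reduced and the elements $x_f^{-1}x_{f'}$ generate $M$. Then every edge $e$ of $\Gamma$ traversed by $w$ occurs at least $\operatorname{rk}\pi_1\Gamma$ times on $\partial D$.*

**Proof.** Fix a lift $\tilde e$ of $e$. Let $J$ be the set of positions of $w$ occupied by $e^{\pm1}$. For $j\in J$, the $j$th side of $\sigma$ is $y_j\tilde e$ for some $y_j\in M$. The elements $y_j$ are distinct, because $\partial\sigma$ is embedded.

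Let a car go around each face $f$, and say that it passes the $j$th side, $j\in J$, at the *moment* $x_fy_j\in M$. That side is mapped onto the edge $x_fy_j\tilde e$. So on each interior edge of $D$ labelled by $e$, the two sides are passed at the same moment.

Any left order on $M$ turns this motion into a timetable. We claim that *the last passage occurs on $\partial D$*. Let $y_{j_0}$ be the largest of the $y_j$. By left invariance, $x_fy_j<x_fy_{j_0}$ for $j\ne j_0$. So every side passed at the last moment has number $j_0$. Since $D$ is reduced, two such sides cannot form an interior edge. This proves the claim.

Now we vary the order. Put $V=H_1(M;\mathbb R)$ and $d=\dim V$, so that $d\ge\operatorname{rk}\pi_1\Gamma-1$. Let $\Pi\subset V$ be the convex hull of the homology classes of all the moments. The classes of the elements $x_f^{-1}x_{f'}$ span $V$. Hence $\Pi$ has dimension $d$, and so it has at least $d+1$ vertices.

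For a vertex $\xi$ of $\Pi$, choose a linear function $\varphi$ on $V$ whose maximum on $\Pi$ is attained only at $\xi$. Order $M$ by the values of $\varphi$, and break ties by a fixed left order. This is again a left order, and its last moment has class $\xi$. So different vertices of $\Pi$ give different edges of $\partial D$ labelled by $e$. ∎

## 4. Clusters

Return to $G=A*B$, and let $w$ be a hyperbolic element that is not a proper power. A *cluster* over a subgroup $P$ is a nontrivial element of $\langle\langle w\rangle\rangle_P$. One should picture it as the boundary of a group of $w$-cells whose overlaps all come from $P$.

A cluster can be much shorter than $w$, because its cells may cancel heavily. The next lemma says that this happens only if $w$ fills a subgroup for which the product of rank and volume is small.

**Cluster lemma.** *Let $P$ be a finitely generated free subgroup filled by $w$, and let $c$ be a cluster over $P$. Then $w$ fills a finitely generated subgroup $Q\subseteq P$ such that*
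$$|c|\ge\operatorname{rk}Q\cdot\operatorname{vol}Q.$$
*In particular, $c$ is hyperbolic.*

**Proof.** The group $P$ is the fundamental group of the finite graph of groups $P\backslash T_P$. Its edge groups are trivial, and its vertex groups are finitely generated and free. Replace each vertex group by a wedge of circles. This gives a finite graph $\Gamma$ with $\pi_1\Gamma=P$. Call the edges coming from $T_P$ *main*.

The group $P$ acts freely on the tree $\widetilde\Gamma$, and collapsing all non-main edges turns $\widetilde\Gamma$ into $T_P$. So the cyclically reduced loop representing $c$ contains exactly $|c|$ main edges.

Take a van Kampen diagram of minimal area for this loop over the one-relator complex of $w$. It has at least one face, since $c\ne1$. Let $D$ be one of its disc components. Then $D$ is reduced, and $\partial D$ contains at most $|c|$ main edges.

Let $\widetilde L$ be the axis of $w$ in $\widetilde\Gamma$, and let $e_1,\dots,e_n$ be consecutive edges forming one period of it. If an interior edge of $D$ has sides numbered $i$ and $j$, then $e_i=se_j$ for a unique $s\in P$. Let $Q$ be generated by $w$ and all these elements $s$.

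Each line $s\widetilde L$ meets $\widetilde L$, so $Q\widetilde L$ is a tree. Its image $QL$ in $T$ is therefore connected, that is, $w$ fills $Q$. The finite graph $\Gamma_Q=Q\backslash Q\widetilde L$ has fundamental group $Q$. It has $\operatorname{vol}Q$ main edges, and all of them are traversed by $w$.

Let $X$ be $\Gamma_Q$ with a $2$-cell attached along $w$, so that $M=\pi_1X=Q/\langle\langle w\rangle\rangle_Q$. Send the $j$th side of each face of $D$ to the image of $e_j$. By the definition of $Q$, this is consistent on interior edges. Since $D$ is a disc, we obtain a reduced diagram over $X$.

If the $i$th side of $f$ is glued to the $j$th side of $f'$, then $x_f^{-1}x_{f'}$ is the image in $M$ of the corresponding element $s$. These images generate $M$. By Lemma 2, each of the $\operatorname{vol}Q$ main edges of $\Gamma_Q$ occurs on $\partial D$ at least $\operatorname{rk}Q$ times. ∎

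If clusters over $P$ overlap along a long piece, we can enlarge $P$ so that they merge. The following lemma measures what this saves.

**Lemma 3.** *Let $P$ be a finitely generated free subgroup filled by $w$. Suppose that $T_P\cap gT_P$ contains a segment of length $\ell\ge1$, where $g\notin P$. Then $w$ fills $P'=\langle P,g\rangle$, and $\operatorname{vol}P'<\operatorname{vol}P$. If $P'$ is free of rank $\operatorname{rk}P+1$, then*
$$\operatorname{vol}P'\le\operatorname{vol}P-\ell.$$

**Proof.** The set $P'L=P'T_P$ is connected, because $gT_P$ meets $T_P$. So $w$ fills $P'$.

Form a graph $\Lambda$ whose vertices are the $P$-orbits of edges of $T_P$. For each of the $\ell$ edges $\varepsilon$ of the given segment, join the orbit of $\varepsilon$ to the orbit of $g^{-1}\varepsilon$. Each component of $\Lambda$ lies in one $P'$-orbit, so $\operatorname{vol}P'$ is at most the number of components of $\Lambda$.

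The orbits of $\varepsilon$ and $g^{-1}\varepsilon$ are different, because $g\notin P$ and $G$ acts freely on edges. Hence $\operatorname{vol}P'<\operatorname{vol}P$.

Now let $P'$ be free of rank $\operatorname{rk}P+1$. Then $P'=P*\langle g\rangle$, since finitely generated free groups are Hopfian. We show that $\Lambda$ is a forest.

Suppose that $\Lambda$ has a simple cycle. Passing along an edge of $\Lambda$ means applying $g^{-1}$ to $\varepsilon$, or $g$ to $g^{-1}\varepsilon$. Between two such steps we apply an element of $P$ that takes the edge reached to the next starting edge. Going around the cycle gives an element
$$p_mg^{\pm1}\cdots p_2g^{\pm1}p_1g^{\pm1},\qquad p_i\in P,\quad m\ge1,$$
which fixes an edge of $T$ and therefore equals $1$.

A subword $g^{\pm1}p_ig^{\mp1}$ with $p_i=1$ would mean that the cycle uses the same edge of $\Lambda$ twice in succession. So there is no such subword, and the element is nontrivial in $P*\langle g\rangle$, a contradiction.

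Thus $\Lambda$ is a forest with $\operatorname{vol}P$ vertices and $\ell$ edges. It has $\operatorname{vol}P-\ell$ components. ∎

## 5. Main theorem

**Main theorem.** *Let $A$ and $B$ be arbitrary groups, and let $w\in G=A*B$ be hyperbolic. Suppose that every subgroup of rank at most six filled by $w$ is free. Then $A$ and $B$ embed into $G/\langle\langle w\rangle\rangle_G$.*

*Moreover, if $w$ is not a proper power, then $w$ fills a free subgroup $P$ of rank at most five such that $\langle\langle w\rangle\rangle_P$ satisfies $C(6)$. In particular, the one-relator group $P/\langle\langle w\rangle\rangle_P$ embeds into $G/\langle\langle w\rangle\rangle_G$.*

**Proof.** Write $w=u^m$ with $m$ maximal. The element $u$ has the same axis as $w$, so every subgroup filled by $u$ is filled by $w$. Also $\langle\langle w\rangle\rangle_G\subseteq\langle\langle u\rangle\rangle_G$. We may therefore assume that $w$ is not a proper power. By Lemma 1, it suffices to find the subgroup $P$.

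For $1\le k\le6$, let $v_k$ be the least volume of a subgroup of rank at most $k$ filled by $w$. Such subgroups exist, for instance $\langle w\rangle$, and $v_k\ge1$. Put
$$\theta=\min_{1\le q\le4}\;q\,v_q .$$
Suppose that no suitable $P$ exists. We show that then
$$v_{k+1}\le v_k-\frac\theta5\qquad\text{for }k=1,\dots,5.\tag{1}$$

Let $P$ be a filled subgroup of rank at most $k$ and volume $v_k$. It is free, and by the cluster lemma all clusters over $P$ are hyperbolic. Since $C(6)$ fails, one period of the axis of some cluster $c$ is a concatenation of at most five pieces. The longest of them has length $\ell\ge|c|/5$ and lies in $T_P\cap gT_P$ for some $g\notin P$.

By Lemma 3, $w$ fills $P'=\langle P,g\rangle$ and $\operatorname{vol}P'<v_k$. By the definition of $v_k$, we have $\operatorname{rk}P'>k$. Hence $\operatorname{rk}P=k$ and $\operatorname{rk}P'=k+1\le6$, so $P'$ is free. The second part of Lemma 3 gives
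$$1\le v_{k+1}\le v_k-\ell\le v_k-\frac{|c|}5.\tag{2}$$

By the cluster lemma, $w$ fills a subgroup $Q\subseteq P$, of some rank $q$, with $q\cdot\operatorname{vol}Q\le|c|$. By (2),
$$|c|<5v_k=5\operatorname{vol}P\le5\operatorname{vol}Q,$$
so $q\le4$. Therefore $|c|\ge q\,v_q\ge\theta$, and (2) implies (1).

Finally, choose $q\le4$ with $\theta=q\,v_q$, and add the inequalities (1) for $k=q,\dots,5$. We obtain
$$v_6\le v_q-\frac{(6-q)\,\theta}5=v_q\left(1-\frac{q(6-q)}5\right)\le0,$$
because $q(6-q)\ge5$ for $1\le q\le4$. This contradicts $v_6\ge1$ and completes the proof. ∎

The hypothesis cannot simply be dropped: the element $ab$ fills the non-free group $\langle a\rangle_2*\langle b\rangle_3$ of rank two and normally generates it. For torsion-free factors, the case of $(*)$ that this paper leaves open is the one where $w$ fills a non-free subgroup of rank at most six.
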